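\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

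\begin{document}

\title[Counting invariant subvarieties]{The number of invariant subvarieties with small dynamical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective endomorphism of a projective variety $X$, and $S_f$ the set of invariant maximal subvarieties of small dynamical degree. Matsuzawa, Meng, Shibata, Zhang and Zhong asked whether $S_f$ is finite and whether $\sharp S_{f^n}\le d_1(f)^{n\dim X}(1+o(1))$. We show that both statements hold on surfaces and fail in every higher dimension. When $f$ is int-amplified, and with no assumption on the singularities of $X$, we prove the exact formula
$$\sharp S_{f^n}=e^n(1+o(1))$$
for an integer $e\le d_1(f)^{\dim X}$. It comes from an equivariant fibration which contracts precisely the curves whose degrees grow at a rate less than $d_1(f)$.
\end{abstract}

\maketitle
\tableofcontents

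\section{Introduction}

Our ground field is $\C$; for other fields of characteristic zero see Remark \ref{rem-field}.

Consider a dominant self-morphism $f$ of a variety $X$, with first dynamical degree $d_1(f)$. Following \cite{MMSZZ}, an irreducible closed subvariety $V$ has \emph{small dynamical degree} (is \emph{SDD}) if $\overline{f^s(V)}=V$ and $d_1(f^s|_V)<d_1(f)^s$ for some $s\ge1$. We write $S_{f^\infty}$ for the set of SDD subvarieties that are maximal under inclusion, and $S_{f^n}$ for the set of its $f^n$-invariant members. The study of points of small arithmetic degree led Matsuzawa, Meng, Shibata, Zhang and Zhong to the following question.

\begin{question}[{\cite[Questions 1.1 and 1.3]{MMSZZ}}]\label{Q}
\leavevmode
\begin{enumerate}
\item Is $S_f$ finite? Does it at least contain only finitely many divisors?
\item Do we have $\sharp S_{f^n}\le d_1(f)^{n\dim X}(1+o(1))$ as $n\to\infty$?
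\end{enumerate}
\end{question}

\begin{remark}
The bound in (2) is proved in \cite[Theorem 1.5]{MMSZZ} for translated isogenies of algebraic groups, and for self-morphisms of toric varieties preserving the big torus. For projective $X$, \cite[Theorem 1.6]{MMSZZ} bounds the number of divisors in $S_{f^n}$ by $d_1(f)^n(1+o(1))$. If $f$ is polarized, then $S_{f^n}$ is the set of fixed points of $f^n$, and (2) follows from the solution of a conjecture of S.-W.~Zhang by Dinh and Zhong \cite{DZ}, which builds on \cite{DNT}. What remains difficult is to control members of intermediate dimension, whose degrees have no evident bound.
\end{remark}

We have three main results: Theorems \ref{main-count}, \ref{main-fib} and \ref{main-codim}.

A surjective endomorphism $f$ of a projective variety is \emph{int-amplified} if $f^*H-H$ is ample for some ample divisor $H$. For these maps we answer Question \ref{Q} affirmatively, and replace the inequality by an asymptotic equality. The variety need not be normal, and no group action is assumed.

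\begin{theorem}\label{main-count}
Let $f$ be an int-amplified endomorphism of a projective variety $X$ of positive dimension. Then all members of $S_{f^\infty}$ have the same codimension $c$, every $S_{f^n}$ is finite, and there is an integer $e$ with $2\le e\le d_1(f)^c$ such that
$$\sharp S_{f^n}=e^n(1+o(1))\qquad(n\to\infty).$$
\end{theorem}

The numbers $c$ and $e$ are the dimension of $Z$ and the degree of $f|_Z$ in the next theorem, applied to the normalization of $X$.

\begin{theorem}\label{main-fib}
Let $f$ be an int-amplified endomorphism of a normal projective variety $X$, and $H$ an ample divisor. There is an $f$-equivariant equidimensional fibration $\pi:X\to Z$ which contracts a curve $C$ if and only if
$$\lim_{n\to\infty}\big((f^n)^*H\cdot C\big)^{1/n}<d_1(f).$$
\end{theorem}

For $\Q$-factorial klt varieties, int-amplified endomorphisms are studied through the equivariant minimal model program; see \cite{Men,Yos1,MZg}, and \cite{Yos2} for recent work on $\Q$-Gorenstein varieties. Our induction passes through arbitrary singularities, so we proceed differently. We take an equivariant fibration of least relative dimension and examine its horizontal ramification. If the ramification has infinitely many iterated preimages, we combine the dynamical Iitaka fibration of Meng and Zhang \cite{MZ} with bend and break. Otherwise we show that an open part of the fibre has virtually nilpotent fundamental group, and obtain an Albanese map or a unit on a finite cover. For klt varieties, the absolute form of this second situation is described in \cite[Theorem 1.5]{MZg}; see also \cite{MYY}.

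Without the int-amplified hypothesis, Question \ref{Q} has a negative answer. The point is that monodromy can join a long periodic cycle in a fibre into a single invariant curve. We determine exactly which codimensions are affected. Let $S^c_{f^n}$ be the set of members of $S_{f^n}$ of codimension $c$.

\begin{theorem}\label{main-codim}
Let $1\le c\le N$.
\begin{enumerate}
\item If $c=1$ or $c=N$, then $\sharp S^c_{f^n}\le d_1(f)^{nc}(1+o(1))$ for every surjective endomorphism $f$ of a projective $N$-fold. In particular, Question \ref{Q} has a positive answer for projective surfaces.
\item If $1<c<N$, then $S_f^c$ is infinite for some surjective endomorphism $f$ of a smooth projective $N$-fold. For $N=3$ one can take $f$ to be an automorphism.
\item For $f(t,z)=(t,z^2+t)$ on $\mathbb{A}^2$, the set $S_f$ contains infinitely many divisors.
\end{enumerate}
\end{theorem}

The case $c=1$ of (1) is \cite[Theorem 1.6]{MMSZZ}, and the case $c=N$ follows quickly from \cite{DZ}.

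The hypothesis of Theorem \ref{main-count} is sharp in the following sense. It says that all eigenvalues of $f^*|_{N^1(X)}$ have modulus $>1$, whereas one of our counterexamples is an \'etale endomorphism of a threefold whose eigenvalues lie in $\{1,2,4\}$. We do not characterize the endomorphisms outside the int-amplified class for which $S_f$ is finite.

\section{Preliminaries}

\begin{notation}\label{notation}
The following conventions are in force from now on.
\begin{itemize}
\item A \emph{fibration} is a surjective morphism with connected fibres between normal projective varieties. A prime divisor is \emph{horizontal} if it dominates the base, and \emph{vertical} otherwise.

\item Fix a real number $d>1$. A \emph{system} is a projective variety with an int-amplified endomorphism whose first dynamical degree is at most $d$. A point is a system. All these endomorphisms are denoted by $f$, and maps of systems are understood to be equivariant. When we replace $f$ by $f^s$, we replace $d$ by $d^s$.

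\item For an ample divisor $H$ and $n\in\Z$, put $H_n=(f^*)^nH\in N^1(X)$. This class is ample.

\item A class $\gamma\in\NE(X)$ is \emph{slow} if $H_n\cdot\gamma=O(\lambda^n)$ for some $\lambda<d$. It is \emph{pure} if $H_{-n}\cdot\gamma=O(\lambda^{-n})$ for every $\lambda<d$. Here $n\to+\infty$. Equivalently, $\gamma$ lies in the sum of the generalized eigenspaces of $f_*$ for the eigenvalues of modulus $<d$, respectively $=d$. Each condition defines a closed face of $\NE(X)$, and the two faces meet only in $0$.

\item A closed subset is slow (pure) if all its curves are. The symbol $\star$ stands for either of the two words. We say that $X$ is \emph{covered} by $\star$ curves if one passes through a very general point.

\item For a Weil $\Q$-divisor $D$ on a normal system of dimension $N\ge1$, put
$$\delta_n(D)=D\cdot H_n^{N-1}/\deg f^n .$$
Then $\delta_n(f^*D)=\delta_{n-1}(D)$. Moreover $\delta_n(D)\to0$, because $|\delta_n(D)|$ is at most a constant times $\delta_n(H)=H_{-n}\cdot H^{N-1}$. Hence
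\begin{equation}\label{eq-tel}
K\sim f^*K+R\quad\Longrightarrow\quad-\delta_n(K)=\sum_{j>n}\delta_j(R).
\end{equation}
\end{itemize}
\end{notation}

We use the following known facts.

\smallskip\noindent
\textbf{(F1)} A surjective endomorphism is int-amplified if and only if its eigenvalues on $N^1$ have modulus $>1$, if and only if its degree exceeds its other dynamical degrees (\cite{Men}, \cite[Remark 1.4]{DZ}). Thus being a system passes to products, periodic subvarieties and equivariant images. It also passes, in both directions, along generically finite dominant equivariant rational maps. In particular the graph of a rational map of systems is a system.

\smallskip\noindent
\textbf{(F2)} Let $X$ be a normal system. The eigenvalues $\lambda$ of $f^*$ on the abelian variety $\Pic^\circ(X)$ satisfy $1<|\lambda|^2\le d$, and the Albanese variety of a resolution of $X$ is a system \cite[Proposition 6.3, Theorem 6.4]{MMSZZ}. It follows that $\Pic(X)_\Q$ is killed by $P(f^*)$ for some $P\in\Z[t]$ whose roots have modulus $>1$. Likewise $\Cl(X)_\Q$ is killed by a nonzero polynomial in $f^*$, since $\Cl(X)$ is an extension of a finitely generated group by the Picard variety of a resolution.

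\smallskip\noindent
\textbf{(F3)} Let $f$ be int-amplified, $\dim X\ge 1$, and $U\subseteq X$ a dense Zariski open set. The number of fixed points of $f^n$ whose orbit lies in $U$ is $(\deg f)^n(1+o(1))$ \cite[Theorem 1.1]{DZ}. Moreover $U_\reg$ contains a repelling periodic point, by \cite[Theorem 1.1]{DNT} applied on a resolution.

\smallskip\noindent
\textbf{(F4)} For nef classes $A,F,H$ on a projective variety of dimension $t$,
$$A^t\,(F\cdot H^{t-1})\le t\,(A^{t-1}\cdot F)(A\cdot H^{t-1}).$$
Indeed, if $A^t>0$, then $aA-F$ is big for $a>t(A^{t-1}\cdot F)/A^t$ by Siu's criterion \cite[Theorem 2.2.15]{Laz}.

\begin{lemma}\label{lem-basic}
Let $X$ be a system.
\begin{enumerate}
\item A subvariety $V$ of dimension $r\ge1$ is $\star$ if and only if the class $H^{r-1}\cdot V$ is. Hence, when $d=d_1(f)$, the SDD subvarieties are the slow periodic ones. Also, if the general fibre of an equidimensional fibration is $\star$, then every fibre is.
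\item Let $\pi:X\to Y$ be a morphism of systems. Images of $\star$ sets are $\star$. If all fibres are $\star$ (for instance finite), then preimages of $\star$ sets are $\star$.
\item If $\pi$ is generically finite and surjective, there is a dense open $U\subseteq X$ such that a subvariety meeting $U$ is $\star$ if and only if its image is.
\item Let $T$ be a projective variety mapping onto a curve, and $\mu:T\to X$ a morphism. If the fibres, and one curve $\Sigma\subseteq T$ dominating the base, have $\star$ images, then $\mu(T)$ is $\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every curve in $V$ is a component of a complete intersection curve in $V$, and the $\star$ classes form a face. The fibres of an equidimensional fibration are the supports of algebraically equivalent effective cycles.

(2) Let $G$ be ample on $Y$. The first claim holds because $aH-\pi^*G$ is ample for large $a$. Suppose the fibres are slow, and take $\lambda<d$ close to $d$. For large $s$, the class $\lambda^sH-H_s$ is positive on $\NE(X/Y)\setminus\{0\}$. So $\lambda^sH+a\pi^*G-H_s$ is ample for some $a$, and
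$$H_{n+s}\cdot C\le\lambda^sH_n\cdot C+a\,G_n\cdot\pi_*C .$$
Thus $C$ is slow if $\pi_*C$ is. For pure fibres, use $\lambda^{-s}H-H_{-s}$ in the same way.

(3) By (2) we may assume that $\pi$ is a birational morphism of normal varieties. Its exceptional locus $E$ satisfies $f^{-1}(E)=E$, by finiteness of $f$ and going-down. For some $a$, the divisor $a\pi^*G-H$ is base point free off $E$. If $C\not\subseteq E$, then for every $n\in\Z$ the class $f_*^n[C]$ is a positive multiple of a curve not in $E$. Hence $H_n\cdot C\le aG_n\cdot\pi_*C$ for all $n\in\Z$. Now apply (1).

(4) We may assume $\dim T\ge2$. A given curve $C\subseteq T$ lies with $\Sigma$ on an irreducible surface. On a resolution of this surface, a lift of $\Sigma$ plus a large multiple of a fibre is big. So a multiple of this divisor is linearly equivalent to a lift of $C$ plus an effective divisor. We conclude by the face property.
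\end{proof}

The next lemma is Nakayama's Chow reduction \cite{Nak}.

\begin{lemma}\label{lem-chow}
Let $X$ be a system, and $K\subseteq\C(X)$ a relatively algebraically closed subfield with $\C\subseteq K$ and $f^*K\subseteq K$. There are morphisms of systems $X\leftarrow X'\to Y$ such that $X'\to X$ is birational, $X'\to Y$ is an equidimensional fibration, and $\C(Y)=K$.
\end{lemma}

\begin{proof}
The closures of the general fibres of the rational map defined by $K$ form a family of cycles $[X_y]$. Let $Y$ be the normalization of the closure of this family in $\Chow(X)$, and let $X'$ be the normalization of its support in $X\times Y$. For general $y$ we have $f_*[X_y]=m[X_{g(y)}]$, where $g$ is the induced rational self-map and $m$ is a constant. Push-forward of cycles defines a morphism $Y\to\Chow(X)$ \cite[I.6]{Kol}, and multiplication of cycles by $m$ is injective. Since $Y$ is normal, $g$ is a morphism. Finally, $f\times g$ lifts to $X'$.
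\end{proof}

We call $X'\to Y$ the \emph{Chow model}. Applying Lemma \ref{lem-basic}(1)--(3) to it gives the following.

\begin{lemma}\label{lem-generic}
Lemma \ref{lem-basic}(3) holds for every surjective morphism of systems whose general fibre is $\star$. \qed
\end{lemma}

We also note that, for a surjective morphism of systems, every periodic subvariety $V$ of the target is the image of a periodic component of its preimage. Indeed, among the components dominating $V$, the finitely many of largest dimension are mapped to one another by an iterate of $f$.

\section{Torsion multisections: Proof of Theorem \ref{main-codim}}

We begin with a counting lemma, which is used again in Section \ref{sec-final}.

\begin{lemma}\label{lem-bezout}
Let $p,q:R\to Z$ be morphisms of projective varieties with $p$ finite, and let $H$ be very ample on $Z$. The set $\{p=q\}$ has at most $(p^*H+q^*H)^{\dim R}$ isolated points.
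\end{lemma}

\begin{proof}
This set is the common zero locus of some sections of the ample and globally generated bundle $p^*H+q^*H$. Apply the refined B\'ezout theorem \cite[\S12.3]{Ful}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-codim}]
(1) Only $c=N$ needs proof, and we may assume $d=d_1(f)>1$. A point in $S_{f^n}$ is an isolated fixed point of $f^n$, because a curve of fixed points is SDD. We have $\deg f\le d^N$. If equality holds, then $f$ is int-amplified by (F1), and (F3) applies. Otherwise Lemma \ref{lem-bezout} gives the bound
$$(H_n+H)^N=(\deg f)^nH^N+O(\|H_n\|^{N-1})=o(d^{nN}).$$

(2) Let $\cO$ be a maximal order in an indefinite division quaternion algebra over $\Q$. Let $\Gamma$ be the group of units of norm one that are congruent to $1$ modulo $3$. It is torsion-free, and its quotient $B$ of the upper half plane is a smooth projective curve. Let $X\to B$ be the universal abelian surface with multiplication by $\cO$; see \cite[Chapters 38 and 43]{Voi}. Then $X$ is a smooth projective threefold. The first homology of a fibre is $\cO$, on which the endomorphisms $\cO$ act from the left and the monodromy group $\Gamma$ acts from the right.

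For a large prime $\ell$ we have $\cO/\ell\cong M_2(\mathbb{F}_\ell)$, and $\Gamma$ maps onto $\mathrm{SL}_2(\mathbb{F}_\ell)$ by strong approximation. Fix $0\neq v\in\mathbb{F}_\ell^2$. The matrices $vw^{T}$ with $w\ne0$ form a single monodromy orbit. They therefore define an irreducible curve $C_{\ell,v}$ in the $\ell$-torsion of $X$, of degree $\ell^2-1$ over $B$.

Let $f$ be multiplication by $2$. It is \'etale and $4$-polarized on the fibres. It acts on $H^i(B,R^j\Q)$ by $2^j$, so its eigenvalues on $N^1(X)$ lie in $\{1,2,4\}$, and $d_1(f)=4$. It preserves $C_{\ell,v}$ and has finite order there. A periodic subvariety strictly containing $C_{\ell,v}$ contains a curve in a fibre, so it is not SDD. Hence $C_{\ell,v}\in S_f$ for every large $\ell$.

For general $(N,c)$, take $X\times\PP^{c-2}\times\PP^{N-1-c}$ with the product of $f$, the fourth power map and the identity. The same argument applies to the subvarieties $C_{\ell,v}\times\{x\}\times\PP^{N-1-c}$, where $x$ is a fixed point. They have codimension $c$.

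To get an automorphism of $X$, let $f$ be the action of some $u\in\Gamma\setminus\{1\}$ through $\cO$. This element is hyperbolic, with eigenvalues $\lambda^{\pm1}$ where $|\lambda|>1$, so $d_1(f)>1$. For infinitely many $\ell$ it has an eigenvector $v\in\mathbb{F}_\ell^2$, and then $C_{\ell,v}$ is invariant and SDD. No fibre contains a periodic curve. Indeed, the area of such a curve would stay bounded under forward and backward iteration, so both eigenforms of $f$ in $H^0(\Omega^1)$ would vanish on it. Hence no periodic surface dominates $B$, and $C_{\ell,v}\in S_f$.

(3) Here $d_1(f)=2$. The closure of the set of points of exact period $m$ is the $m$-th dynatomic curve, which is irreducible by Bousch \cite{Bou}. It is $f$-invariant and $f^m$ is the identity on it. So it belongs to $S_f$ for every $m$.
\end{proof}

\section{Equivariant quotients and fast systems}

The following construction is a variant of the nef reduction of \cite{BCE}.

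\begin{lemma}\label{lem-quot}
Every system $X$ has a dominant rational map to a system $Z$, with irreducible $\star$ general fibres, which contracts every $\star$ subvariety through a very general point. Moreover $Z$ is not covered by $\star$ curves.
\end{lemma}

We call $Z$ the \emph{$\star$ quotient} of $X$, and always take the Chow model.

\begin{proof}
Choose a covering family $(V_t)$ of $\star$ subvarieties of the largest possible dimension $r\ge0$, with generically finite evaluation map. We claim that, for very general $t$ and very general $x\in V_t$, every $\star$ curve through $x$ lies in $V_t$.

Suppose not. The Chow variety has countably many components. So for general $t$ there are a generically finite cover $B\to V_t$ and a family of $\star$ curves over $B$, with a section lifting $B\to V_t$, which sweeps out a variety $W_t$ of dimension $r+1$. Applying Lemma \ref{lem-basic}(4) over curves in $B$, we see that a general complete intersection curve of $W_t$ is $\star$. Thus $W_t$ is $\star$, contrary to the choice of $r$.

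By the claim, a very general point lies on only one subvariety of the family. So the $V_t$ are the fibres of a rational map, with the stated contraction property. This map is equivariant because $f(V_t)$ is $\star$. If $Z$ were covered by $\star$ curves, then by Lemma \ref{lem-basic} their preimages would cover $X$ by $\star$ subvarieties of dimension $r+1$.
\end{proof}

Let $A$ be an \emph{abelian system}, that is, a system whose underlying variety is abelian. By (F2), $f$ is expanding on the universal cover. So it has a fixed point, which we take as origin, and all backward orbits are dense.

\begin{lemma}\label{lem-ab}
Let $A$ be an abelian system.
\begin{enumerate}
\item The slow quotient of $A$ is $A/B$ for an invariant abelian subvariety $B$, and it has no slow curves. If $A$ has no slow curves, neither does its quotient by any invariant abelian subvariety.
\item Let $X\to A$ be a morphism from a normal system, with Stein factorization $X\to A'\to A$. Then $A'$ is an abelian variety and $X\to A'$ is equidimensional.
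\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translations preserve numerical classes. So they permute the fibres of the slow quotient, and one slow curve yields a covering family. This proves the first assertion. On an abelian variety, $d_1(f)$ is the square of the spectral radius on $H_1$. Hence $B\neq0$ if and only if the characteristic polynomial on $H_1(A,\Q)$ has an irreducible factor all of whose roots have modulus $<\sqrt d$. The second assertion follows.

(2) The quotient of the image of $X$ by its connected stabilizer is a system, and is of general type by \cite[Theorem 10.9]{Uen}. So it is a point, and we may assume that $X\to A$ is surjective and $\dim A\ge1$. Then $K_{A'}$ is the ramification divisor of $A'\to A$, while $\delta_0(K_{A'})\le0$ by \eqref{eq-tel}. By purity, $A'\to A$ is \'etale.

The base change of $X\to A'$ along $f:A'\to A'$ is connected and \'etale over $X$, hence irreducible. The finite map from $X$ to this base change is therefore surjective. Thus $f(X_a)=X_{f(a)}$ for all $a\in A'$. The proper closed set over which the fibre dimension jumps is then stable under $f^{-1}$, so it is empty.
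\end{proof}

\begin{definition}
A system $X$ is \emph{fast} if, after iteration, there are morphisms of systems $X\leftarrow X_1\to A$ such that $X_1\to X$ is surjective, $A$ is an abelian system without slow curves, and all fibres of $X_1\to A$ are pure.
\end{definition}

Pure systems are fast, and so are abelian systems without slow curves. Products, images and periodic subvarieties of fast systems are fast.

\begin{lemma}\label{lem-fast}
\leavevmode
\begin{enumerate}
\item Let $X\to Y$ be a surjective morphism of systems whose general fibre is pure (for instance finite). If $Y$ is fast, so is $X$.
\item A fast system contains no slow curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $Y\leftarrow Y_1\to A$ as in the definition. Let $X_1$ be the normalization of a periodic component of $X\times_YY_1$ dominating $Y$. It surjects onto $X$ and $Y_1$, and its general fibre over $Y_1$ is pure. By Lemma \ref{lem-generic}, the general fibre of the Stein factorization $X_1\to A'$ of $X_1\to A$ is pure. By Lemmas \ref{lem-ab}(2) and \ref{lem-basic}, $A'$ is abelian without slow curves, and all fibres of $X_1\to A'$ are pure.

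(2) Suppose that the fast system $X$ has a slow curve. The closure of the union of the slow curves is invariant. Replacing $X$ by one of its components, we may assume that slow curves are dense. Let $Q$ be the pure quotient of $X$. By Lemma \ref{lem-basic}(3), the Chow model contains a slow curve. This curve is not pure, so its image is a slow curve in $Q$.

Take $X\leftarrow X_1\to A$ as in the definition. By Lemma \ref{lem-ab}(2) we may assume that $X_1\to A$ is a fibration. Its general fibres are contracted in $Q$, so we obtain a dominant rational map of systems $A\dashrightarrow Q$. Lemma \ref{lem-ab}(2), applied to the normalized graph, shows that this map is a morphism. The Stein factorization of a morphism from an abelian variety is a quotient by an abelian subvariety $B$, which here is invariant. Thus $A/B$ is finite over $Q$ and has a slow curve, contradicting Lemma \ref{lem-ab}(1).
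\end{proof}

\section{Totally invariant ramification}

The next proposition combines two classical ideas. One is Ueda's proof that inverse branches form a normal family \cite{Ued}. The other is the growth estimate of Franks for expanding maps, as used by Gromov \cite{Gro}. Since $U$ need not be compact, we make Ueda's argument quantitative.

\begin{proposition}\label{prop-nil}
Let $X$ be a normal system of dimension $N\ge1$. Let $U\subseteq X$ be a dense klt open set such that $f^{-1}(U)=U$ and $f|_U$ is \'etale in codimension one. Then $\Gamma=\pi_1(U_\reg)$ is infinite and virtually nilpotent.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the \'etale case.}
By \cite[Theorem 1.5]{GKP}, $U$ has a finite cover $U_1$, \'etale in codimension one, such that every finite \'etale cover of $(U_1)_\reg$ extends to an \'etale cover of $U_1$. Further covers that are \'etale in codimension one inherit this property. Let $\Gamma_1$ be the intersection of all subgroups of $\Gamma$ of index at most $\deg(U_1/U)$. It has finite index and is stable under all endomorphisms of $\Gamma$. So $f$ lifts to the normalization of $X$ in the corresponding cover $U'$, and the lift is \'etale on $U'$. Then $U'_\reg$ is totally invariant, with fundamental group $\Gamma_1$.

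We may thus assume that $U$ is smooth and $f|_U$ is \'etale. The group $\Gamma$ is infinite, since it has subgroups of index $\deg f^n$. By (F3) we may assume that $f$ has a repelling fixed point $x\in U$. Let $p:(\widetilde U,0)\to(U,x)$ be the universal cover. There is an automorphism $F$ of $\widetilde U$ with $F(0)=0$ and $fpF=p$. For $\gamma\in\Gamma$ put $h_{n,\gamma}=pF^n\gamma$, so that $f^nh_{n,\gamma}=p$.

\smallskip
\emph{Step 2: bounded potentials.}
Embed $X$ in a projective space, with Fubini--Study form $\omega$. For $P$ as in (F2), multiplied by a suitable integer, we have $P(f^*)\omega=dd^cv$ with $v$ continuous on $X$. Write $1/P(t)=\sum c_jt^j$. Then $c_j=O(\theta^{-j})$ for some $\theta>1$, and
$$1=P(t)\sum_{j<n}c_jt^j+t^nQ_n(t),$$
where $\deg Q_n<\deg P$ and the coefficients of $Q_n$ are $O(\theta^{-n})$. Put $\eta_n=Q_n(f^*)\omega$ and $u_n=\sum_{j<n}c_j\,v\circ f^j$. The functions $u_n$ are uniformly bounded, and $\omega=dd^cu_n+(f^n)^*\eta_n$. Therefore
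\begin{equation}\label{eq-pot}
h_{n,\gamma}^*\omega=dd^c(u_n\circ h_{n,\gamma})+p^*\eta_n .
\end{equation}

Suppose that $h$ maps the ball $B(R)\subset\C^N$ holomorphically to $X$, and that $h^*\omega=dd^cw$ with $|w|\le K$. Then $h$ has a lift $\widehat h$ to the affine cone with $\log\|\widehat h\|=w$. Cauchy's estimates give
\begin{equation}\label{eq-cauchy}
\|dh\|\le C(K)/R\quad\text{on }B(R/2).
\end{equation}

By \eqref{eq-pot} and \eqref{eq-cauchy} in local charts, $(pF^n)_n$ is a normal family. It converges to $x$ near $0$, hence locally uniformly on $\widetilde U$. Thus $\widetilde U$ is the basin of attraction of $0$ under $F$. By the Poincar\'e--Dulac normal form \cite[Appendix]{RR}, we can identify $\widetilde U$ with $\C^N$ so that the $F^m$ are polynomial maps of bounded degree. They tend to $0$ exponentially fast near $0$, and hence so do their coefficients. So there is $\rho>1$ such that $F^m(B(\rho^m))\subseteq B(1)$ for large $m$.

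\smallskip
\emph{Step 3: uniform contraction.}
Divide $t^mQ_n=PS+T$ with $\deg T<\deg P$. The sum of the absolute values of the coefficients of $S$ and $T$ is $O(C_0^m\theta^{-n})$ for a constant $C_0$. We have
$$p^*\eta_n=(pF^m)^*(f^m)^*\eta_n=(pF^m)^*\big(dd^c(S(f^*)v)+T(f^*)\omega\big).$$
The finitely many forms $p^*(f^j)^*\omega$ with $j<\deg P$ have bounded potentials on $B(1)$. So $p^*\eta_n$ has a potential of size $O(C_0^m\theta^{-n})$ on $B(\rho^m)$. Fix an integer $a\geq1$ with $\theta^a\ge C_0$. By \eqref{eq-pot} and \eqref{eq-cauchy},
$$\|dh_{am,\gamma}\|=O(\rho^{-m})\quad\text{on }B(\rho^m/2),\ \text{uniformly in }\gamma.$$

\smallskip
\emph{Step 4: growth.}
Fix a finite symmetric generating set of $\Gamma$, and join $0$ to its translates under the generators by segments. If $\gamma$ has word length at most $\varepsilon\rho^m$, then $0$ is joined to $\gamma(0)$ by at most $\varepsilon\rho^m$ translates of these segments. The image of this path under $pF^{am}$ has length $O(\varepsilon)$. For a fixed small $\varepsilon$, it stays in an evenly covered neighbourhood of $x$. Hence the points $F^{am}\gamma(0)$ all lie in one sheet, and the map
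$$\gamma\mapsto pF^{am}\gamma(0)\in f^{-am}(x)$$
is injective on these $\gamma$. There are thus at most $(\deg f)^{am}$ of them. So $\Gamma$ has polynomial growth, and it is virtually nilpotent by \cite{Gro}.
\end{proof}

We now pass to families. Denote by $R_f$ the ramification divisor of $f$.

\begin{proposition}\label{prop-cover}
Let $\pi:X\to Y$ be a fibration of systems with $\dim X>\dim Y$. Suppose that the horizontal part of $R_f$ is supported on a reduced horizontal divisor $D$, possibly zero, with $f^{-1}(D)=D$. Then there is a finite surjective morphism of normal systems $X'\to X$, with Stein factorization $X'\to Y'\to Y$, for which one of the following holds.
\begin{itemize}
\item[(a)] The Albanese map of a resolution of $X'$ is nonconstant on the general fibre over $Y'$.
\item[(b)] Some $\varphi\in\C(X')\setminus\C(Y')$ has all its horizontal zeros and poles over $D$.
\end{itemize}
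\end{proposition}

\begin{proof}
Let $U$ be the open set of points of $X\setminus D$ at which $X$ is $\Q$-Gorenstein and klt. Choose a dense smooth open $Y^0\subseteq Y$ avoiding the images of the vertical components of $R_f$. Over $Y^0$ we have $f^{-1}(U)=U$, because a finite map of normal germs that is \'etale in codimension one preserves and reflects the klt property \cite[Proposition 5.20]{KM}. After shrinking $Y^0$, we may assume that for $y\in Y^0$:
\begin{itemize}
\item $X_y$ is normal, and $U_y$ is a dense klt open subset with smooth locus $(U_\reg)_y$;
\item the locus where $f$ is not \'etale has codimension at least two in $U_y$.
\end{itemize}
We may also assume that $U^0=U_\reg\cap\pi^{-1}(Y^0)$ is a topological fibre bundle over $Y^0$ \cite{Ver}.

For $x\in U^0$ put $\Gamma_x=\pi_1(U^0_{\pi(x)},x)$. By (F3), $Y^0$ contains a periodic orbit. Proposition \ref{prop-nil}, applied to a fibre over this orbit, shows that every $\Gamma_x$ is infinite and virtually nilpotent. Let $N_x$ be its largest nilpotent normal subgroup. The lattices $\V_x=\Hom(N_x,\Z)$ form a nonzero local system $\V$ on $U^0$.

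For $x\in U^0\cap f^{-1}(U^0)$, purity shows that $f$ induces an injection $\Gamma_x\to\Gamma_{f(x)}$ with image of finite index. The functor $\Hom(-,\Q)$ does not change when a finitely generated nilpotent group is replaced by a subgroup of finite index. Hence $f^*\V_\Q\cong\V_\Q$ on this open set, and $f^*(\V/\ell)\cong\V/\ell$ there for a large prime $\ell\ge3$. Let $U'\to U^0$ be the connected Galois cover defined by the monodromy of $\V/\ell$, and let $X'$ be the normalization of $X$ in $\C(U')$. The last isomorphism shows that $f$ lifts to $X'$.

We use Minkowski's lemma: a finite group of automorphisms of a lattice that is trivial modulo $\ell$ is trivial. The fundamental group of a general fibre $U'_y$ of $U'\to Y'$ acts on $\V_x$ through a subgroup of the finite group $\Gamma_x/N_x$. So it acts trivially, and
$$H^1(U'_y,\Q)=\V_{x,\Q}\ne0 .$$
For the same reason, \emph{every subrepresentation of $H^1(U'_y,\Q)$ with finite monodromy is trivial.} Let $\widetilde X\to X'$ be a resolution which is an isomorphism over $U'$.

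Suppose first that $H^1(\widetilde X_y,\Q)=0$. Residues then identify $H^1(U'_y,\Q)$ with the space of $\Q$-linearly trivial $\Q$-divisors supported on $\widetilde X_y\setminus U'_y$. Monodromy permutes the components of this set, so it is finite, hence trivial. Thus some nonzero horizontal divisor on $\widetilde X$, supported off $U'$, is principal on the generic fibre. The horizontal prime divisors of $X'$ outside $U'$ lie over $D$, so (b) holds.

Suppose now that $H^1(\widetilde X_y,\Q)\neq0$. If $Y'$ is a point, (a) is clear. Otherwise let $\mathcal A$ be the Albanese variety of the generic fibre. Then $f$ induces an isogeny from $\mathcal A$ to its pullback under $f|_{Y'}$. Let $\kappa\in\Cl(Y')_\Q$ be the class of the Hodge line bundle of $\mathcal A$, defined by semistable reduction in codimension one. It is compatible with finite base change and, in characteristic zero, invariant under isogeny. Hence $f^*\kappa=\kappa$, and $\delta_0(\kappa)=0$ by \eqref{eq-tel}.

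A family of abelian varieties over a curve whose stable Hodge bundle has degree zero is isotrivial \cite[V.2]{FC}. So $\mathcal A$ is isotrivial on general complete intersection curves, hence isotrivial. The monodromy on $H^1(\widetilde X_y,\Q)\subseteq H^1(U'_y,\Q)$ is therefore finite, hence trivial. By Deligne's theorem of the fixed part, $H^1(\widetilde X,\Q)$ surjects onto $H^1(\widetilde X_y,\Q)$. This gives (a).
\end{proof}

\section{Systems not covered by slow curves}

This section proves the following result, on which Theorem \ref{main-fib} rests.

\begin{theorem}\label{thm-fast}
A system that is not covered by slow curves is fast.
\end{theorem}

We need two tools. The first is the bend and break theorem of Miyaoka and Shepherd-Barron.

\begin{theorem}[{\cite[Corollary 2.28]{Spi}}]\label{thm-bb}
Let $\cF$ be a foliation on a normal projective $N$-fold, and let $L,M$ be nef $\Q$-divisors with $K_\cF\cdot L^{N-1}<0$. Then a general point lies on a rational curve $C$ tangent to $\cF$ such that
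$$M\cdot C\le2N\,\frac{M\cdot L^{N-1}}{-K_\cF\cdot L^{N-1}}.$$
\end{theorem}

\begin{lemma}\label{lem-torsion}
Let $\tau:Y\to Z$ be a fibration of systems with slow fibres. Suppose that $d$ is an integer and that $\Lambda\in\Pic(Y)_\Q$ is killed by a power of $f^*-d$. Then $\Lambda$ is trivial on the generic fibre of $\tau$.
\end{lemma}

\begin{proof}
The class $\Lambda$ has degree zero on slow curves, so it is numerically trivial on the fibres. Let $Z^0\subseteq Z$ be a dense open set over which $\tau$ is flat with normal fibres. Choose $z_0\in Z^0$ periodic, of period $s$. By (F2), $(f^s)^*-d^s$ is invertible on $\Pic^\circ(Y_{z_0})_\Q$. Hence $\Lambda|_{Y_{z_0}}=0$. It suffices to prove the same for every other $z\in Z^0$, and we may assume $\dim Y>\dim Z$.

Take a smooth projective curve $B\to Z$ passing through $z_0$ and $z$. Cut the main component of $Y\times_ZB$ down to a surface by general very ample divisors, and resolve. We get a fibred surface $S\to B$ whose fibres $F_0$ and $F$ at the two chosen points are smooth complete intersection curves in $Y_{z_0}$ and $Y_z$.

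On $S$ we have $H_n\cdot F=O(\lambda^n)$ with $\lambda<d$. So (F4) gives $H_n^2=O(n^k\lambda^nd^n)$ on $S$, for some $k$. Enlarging $k$, the class $(f^*)^{-n}\Lambda$ has norm $O(n^kd^{-n})$. Write it as a difference of nef classes of that size and pull back by $f^n$. This gives
$$|\Lambda^2\cdot S|=O(n^{2k}d^{-2n})\,(H_n^2\cdot S)\longrightarrow0 .$$
Thus $\Lambda^2=\Lambda\cdot F=0$ on $S$. By the Hodge index theorem, $\Lambda|_S-aF\in\Pic^\circ(S)_\Q$ for some $a\in\Q$. This class vanishes on $F_0$. It therefore comes from $\Pic^\circ(B)_\Q$, by the exactness of $H_1(F_0,\Q)\to H_1(S,\Q)\to H_1(B,\Q)\to0$. Hence $\Lambda|_F=0$. Since $\Pic^\circ(Y_z)\to\Pic^\circ(F)$ has finite kernel, $\Lambda|_{Y_z}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fast}]
We use induction on $N=\dim X$, the case $N=0$ being trivial. We may iterate $f$, and we may replace $X$ by any system with a generically finite surjective morphism onto $X$. Among all such replacements, choose one with a fibration of systems $\pi:X\to Y$ such that $\dim Y<N$ and $\dim Y$ is largest. By Lemma \ref{lem-chow} we may take $\pi$ equidimensional, and maximality gives:
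\begin{itemize}
\item[$(\dagger)$] A subfield of $\C(X)$ that strictly contains $\C(Y)$ and is stable under an iterate of $f^*$ has finite index in $\C(X)$.
\end{itemize}
This remains true on further covers, after Stein factorization. Let $Y\leftarrow Y_1\to Z$ be the Chow model of the slow quotient of $Y$. By induction, $Z$ is fast.

\smallskip
\emph{Reduction. It suffices to find a fast system $W$ and a rational map of systems $X\dashrightarrow W$ which is nonconstant on the general fibre of $\pi$.}

Indeed, by $(\dagger)$, $X$ is then generically finite over its image $X_1\subseteq Y_1\times W$. So $X_1$ is not covered by slow curves. The fibres of $X_1\to Z\times W$ are slow, so this map is generically finite onto its image. The image is an invariant subvariety of a fast system. Lemma \ref{lem-fast}(1) shows that $X_1$ and then $X$ are fast.

\smallskip
Let $R^h$ be the horizontal part of $R_f$. Let $\mathcal D$ be the set of components of the divisors $(f^i)^*R^h$, $i\ge0$. They are all horizontal.

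\smallskip
\emph{Case 1: $\mathcal D$ is infinite.}
The divisors $(f^i)^*R^h$ are then linearly independent as cycles. By (F2), some rational function $\varphi$ has a nonzero divisor supported on $\mathcal D$. In particular $\varphi\notin\C(Y)$. By Lemma \ref{lem-chow}, there are morphisms of normal systems $\mu:X'\to X$ and $\psi:X'\to W$, with $\mu$ birational, such that $\C(W)$ is the algebraic closure in $\C(X)$ of $\C(\varphi\circ f^i:i\ge0)$. By $(\dagger)$, $X'\to Y\times W$ is generically finite onto its image. We show that $W$ is pure, hence fast.

Let $G$ be ample on $W$, and put
$$w_n=\delta_n(\mu_*\psi^*G)=\psi^*G_{-n}\cdot(\mu^*H)^{N-1}.$$
Since $\mu^*H$ is nef and big, $w_n$ is comparable to the norm of $G_{-n}$. Finitely many of the functions $\varphi\circ f^i$ define a generically finite rational map from $W$ to a product of lines. Hence a multiple of the sum of their polar divisors on $X$ is linearly equivalent to $\mu_*\psi^*G$ plus an effective divisor. These polar divisors are supported on $\mathcal D$. So there are $m$ and $\varepsilon'>0$ with
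$$\sum_{i<m}\delta_n\big((f^i)^*R^h\big)\ge\varepsilon'w_n\qquad\text{for all }n\ge0 .$$

Let $\cF$ be the foliation by the fibres of $\pi$. The determinant of $df:\cF\to f^*\cF$ gives $K_\cF\sim f^*K_\cF+R$ with $R\ge R^h$. By \eqref{eq-tel}, there is $\varepsilon>0$ such that
\begin{equation}\label{eq-neg}
-\delta_n(K_\cF)\ge\sum_{j=n+1}^{n+m}\delta_j(R^h)\ge\varepsilon'w_{n+m}\ge\varepsilon w_n\qquad\text{for all }n\ge0 .
\end{equation}

Suppose that $W$ is not pure. Then $\lambda^nw_n$ is unbounded for some rational $\lambda<d$. So for each $k\geq1$ there is $n\ge k$ with $w_{n-k}\le\lambda^kw_n$. Apply Theorem \ref{thm-bb} on $X'$ to the induced foliation, with
$$L=\mu^*H_n,\qquad M=\psi^*(G+\lambda^{-k}G_k).$$
We have $M\cdot L^{N-1}=(w_n+\lambda^{-k}w_{n-k})\deg f^n\le2w_n\deg f^n$. By \eqref{eq-neg}, a very general point of $X'$ lies, for each $k$, on a curve $C_k$ which is contracted in $Y$ and satisfies
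$$G\cdot\psi_*C_k\le4N/\varepsilon,\qquad G_k\cdot\psi_*C_k\le(4N/\varepsilon)\lambda^k .$$
By the first inequality, one class $\psi_*C_k$ occurs for infinitely many $k$. By the second, this class is slow. The corresponding curves have slow image in $Y\times W$, so they are slow by Lemma \ref{lem-basic}(3). Thus $X$ is covered by slow curves, a contradiction.

\smallskip
\emph{Case 2: $\mathcal D$ is finite.}
The union $D$ of its members satisfies $f^{-1}(D)\subseteq D$, hence $f^{-1}(D)=D$. Replace $X\to Y$ by the cover of Proposition \ref{prop-cover}, $D$ by its reduced preimage, and $Z$ by the new slow quotient.

Suppose that (a) holds. Let $A$ be the Albanese variety and $W=A/B$ its slow quotient, which is fast. By $(\dagger)$, $X\dashrightarrow Y\times A$ is generically finite onto its image. If $X\dashrightarrow W$ were constant on the general fibre of $\pi$, that fibre would map into a coset of $B$ and so be slow. This is excluded, and the Reduction applies.

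Suppose that (b) holds. After iteration, $f^*$ multiplies each component of $D$ by a positive integer. Consider the $\Q$-divisors supported on $D$ that are horizontal parts of $\Q$-principal divisors. They form a nonzero $f^*$-stable space, which therefore contains an eigenvector. So we may choose $\varphi\notin\C(Y)$ with
$$\varphi\circ f=h\varphi^q,\qquad h\in\C(Y),$$
for a positive integer $q$. By $(\dagger)$, the general fibre $F$ of $\pi$ is a curve, and $f_*F=qF$. As $F$ is not slow, $q=d$.

The map $f$ has degree $d$ between general fibres, and it has ramification index $d$ at each zero and pole of $\varphi|_F$. By the Riemann--Hurwitz formula, $\varphi|_F$ has exactly one zero and one pole. Thus the horizontal part of $\dv\varphi$ is $m(D_0-D_\infty)$, where $D_0$ and $D_\infty$ are birational to $Y$. After an equivariant birational base change, we may assume that they are the images of sections $s_0$ and $s_\infty$. We may also assume that $\tau:Y\to Z$ is a fibration with slow fibres. The map $\pi$ is still equidimensional.

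We next control the vertical part of $\dv\varphi$. For a prime divisor $E\subset X$ over a prime divisor $P\subset Y$, put $t_E=\ord_E(\varphi)/\ord_E(\pi^*P)$. Let $a_P$ and $b_P$ be the least and the largest $t_E$ over $P$. Let $E'$ lie over $P'$, and let $k$ be the ramification index of $f|_Y$ along $P'$. Then
$$k\,t_{f(E')}=d\,t_{E'}+\ord_{P'}(h).$$
Hence the effective divisor $\Delta=\sum(b_P-a_P)P$ satisfies $d\Delta\le f^*\Delta$, and so $d^n\Delta\le(f^n)^*\Delta$. On the general fibre of $\tau$, the degree of $(f^n)^*\Delta$ is $O(\lambda^n)$ with $\lambda<d$. Therefore no component of $\Delta$ dominates $Z$. Over the generic point of $Z$ we thus have
\begin{equation}\label{eq-div}
\dv\varphi=m(D_0-D_\infty)+\pi^*V,\qquad V=\sum a_PP .
\end{equation}

By (F2) and $f_*F=dF$, there is $L\in\Pic(X)_\Q$, killed by a power of $f^*-d$, with $L\cdot F=1$. Intersect \eqref{eq-div} with $L$ and push forward to $Y$. This gives $m(s_0^*L-s_\infty^*L)+V\sim_\Q0$ on the generic fibre of $\tau$. By Lemma \ref{lem-torsion}, $V\sim_\Q0$ there. So there are $j\ge1$ and $u\in\C(Y)^*$ such that $D_0$ and $D_\infty$ are the only zeros and poles of $\varphi_1=\varphi^j/u$ that dominate $Z$. Then $(\varphi_1\circ f)/\varphi_1^d$ has no zero or pole dominating $Z$, and so lies in $\C(Z)$.

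Let $W\to Z$ be a morphism of systems such that $\C(W)$ is the algebraic closure of $\C(Z)(\varphi_1)$ in $\C(X)$. Its general fibres are curves, and $f$ has degree $d$ between them, so they are pure. By Lemma \ref{lem-fast}(1), $W$ is fast. Since $\varphi_1\notin\C(Y)$, the Reduction applies.
\end{proof}

\section{Proofs of Theorems \ref{main-count} and \ref{main-fib}}\label{sec-final}

In this section $\dim X\geq1$ and $d=d_1(f)$.

\begin{proof}[Proof of Theorem \ref{main-fib}]
Let $\mu:X'\to X$ and $\pi:X'\to Z$ form the Chow model of the slow quotient, and let $r$ be the dimension of the fibres of $\pi$. All these fibres are slow. By Theorem \ref{thm-fast} and Lemma \ref{lem-fast}(2), $Z$ has no slow curve. So $\pi$ contracts precisely the slow curves of $X'$. It remains to show that $\mu$ is finite, since it is then an isomorphism. This is clear if $r=0$.

Suppose that $\mu$ contracts a curve to a point $x$, and let $B$ be the normalization of this curve. The map $B\to Z$ is nonconstant, because $X'\to X\times Z$ is finite. Let $\cU$ be the corresponding family of cycles in $B\times X$. Its fibres are connected and slow, and it contains $B\times\{x\}$. By Lemma \ref{lem-basic}(4), a component of $\cU$ containing $B\times\{x\}$ has slow image in $X$. The same then holds for any component meeting it in a set that dominates $B$. By connectedness of the fibres, every component $T$ of $\cU$ has slow image.

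Take $H$ very ample, and let $G$ be the ample class on $Z$ given by the Chow embedding. The $G$-degree of a one-parameter family of cycles is the $H$-degree of the cycle it sweeps out. We have $f_*[X_z]=m[X_{f(z)}]$ for all $z$, with a constant $m$. Hence
$$G_n\cdot B=m^{-n}\,H_n^{r+1}\cdot\cU .$$
Let $F$ be a fibre of $T\to B$. Then $F\cdot H^r>0$ and $H_n^r\cdot F=O(m^n)$. Since $T$ has slow image, $H_n\cdot H^r\cdot T=O(\lambda^n)$ with $\lambda<d$. Now (F4) gives $H_n^{r+1}\cdot T=O(m^n\lambda^n)$. Therefore $G_n\cdot B=O(\lambda^n)$, and $Z$ contains a slow curve. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-count}]
Let $\nu:X'\to X$ be the normalization, and $\pi:X'\to Z$ the fibration of Theorem \ref{main-fib}. Put $g=f|_Z$, $c=\dim Z$ and $e=\deg g$. As $X$ is not slow, $c\ge1$. Thus $2\le e\le d_1(g)^c\le d^c$.

An SDD subvariety of $X$ lifts to a slow periodic subvariety of $X'$. The lift lies in a fibre of $\pi$, and hence in a periodic component of a fibre. So $S_{f^n}$ consists exactly of the $f^n$-invariant subvarieties of the form $\nu(F)$, where $F$ is a component of a fibre $X'_z$. They all have codimension $c$.

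Choose a closed set $B\subsetneq Z$ such that, for $z\notin B$, the fibre $X'_z$ is irreducible and meets the locus where $\nu$ is an isomorphism. For such $z$, the fibre $X'_z$ is the only lift of $\nu(X'_z)$, and $\nu(X'_z)$ is $f^n$-invariant if and only if $g^n(z)=z$.

It remains to treat $z\in B$. Let $R\subseteq Z\times Z$ be the image of $X'\times_XX'$. It is finite over the first factor, since $\nu^{-1}\nu(X'_z)$ is slow and so has finite image in $Z$. If $z\in B$ and $\nu(F)$ is $f^n$-invariant, then $(z,g^n(z))\in R$. The number of components of a fibre is bounded. It is therefore enough to show that
$$\sharp\{z\in B:(z,g^n(z))\in R\}=o(e^n).$$
As $R$ contains the diagonal, this also bounds the number of fixed points of $g^n$ in $B$, and (F3) then gives $\sharp S_{f^n}=e^n(1+o(1))$.

Let $R_1$ be a component of $R\cap(B\times Z)$, with projections $p$ and $q$, and put $b=\dim R_1<c$. Let $G$ be very ample on $Z$. There is $\theta>1$ such that $G_n-\theta^nG$ is ample for large $n$. Since $p$ is finite, $p^*G_n-q^*G$ is then ample for large $n$. So the set $\{g^np=q\}$ contains no curve. By Lemma \ref{lem-bezout}, its cardinality is at most
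$$(p^*G_n+q^*G)^b=O(G_n^b\cdot G^{c-b})=O(\theta^{-n}G_n^c)=o(e^n).$$
Finally, every $S_{f^n}$ is finite because $S_{f^n}\subseteq S_{f^{kn}}$ for all $k\geq1$.
\end{proof}

\begin{remark}\label{rem-field}
Theorem \ref{main-count} holds over every algebraically closed field $k$ of characteristic zero. By specialization, membership in $S_{f^n}$ is unaffected by extensions of algebraically closed fields. Define $(X,f)$ over a countable algebraically closed $k_0\subseteq k$, and embed $k_0$ in $\C$. The set $S_{f^n}$ over $\C$ is finite, so its members are defined over $k_0$. Any member over $k$ is defined over a countable algebraically closed extension of $k_0$, which embeds in $\C$ over $k_0$. So the two sets agree.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCE} T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg and L.~Wotzlaw, \emph{A reduction map for nef line bundles}, in Complex geometry, Springer, 2002.

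\bibitem{Bou} T.~Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Orsay, 1992.

\bibitem{DNT} T.-C.~Dinh, V.-A.~Nguy\^en and T.~T.~Truong, \emph{Equidistribution for meromorphic maps with dominant topological degree}, Indiana Univ. Math. J. \textbf{64} (2015).

\bibitem{DZ} T.-C.~Dinh and G.~Zhong, \emph{Periodic points for meromorphic self-maps of Fujiki varieties}, arXiv:2312.02533.

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GKP} D.~Greb, S.~Kebekus and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016).

\bibitem{Gro} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981).

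\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{MMSZZ} Y.~Matsuzawa, S.~Meng, T.~Shibata, D.-Q.~Zhang and G.~Zhong, \emph{Invariant subvarieties with small dynamical degree}, arXiv:2005.13368.

\bibitem{Men} S.~Meng, \emph{Building blocks of amplified endomorphisms of normal projective varieties}, Math. Z. \textbf{294} (2020).

\bibitem{MZ} S.~Meng and D.-Q.~Zhang, \emph{Structures theorems and applications of non-isomorphic surjective endomorphisms of smooth projective threefolds}, arXiv:2309.07005.

\bibitem{MZg} S.~Meng and G.~Zhong, \emph{Kawaguchi-Silverman conjecture for int-amplified endomorphism}, arXiv:2408.00566.

\bibitem{MYY} J.~Moraga, J.~I.~Y\'a\~nez and W.~Yeong, \emph{Polarized endomorphisms of log Calabi-Yau pairs}, arXiv:2406.18092.

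\bibitem{Nak} N.~Nakayama, \emph{Intersection sheaves over normal schemes}, J. Math. Soc. Japan \textbf{62} (2010).

\bibitem{RR} J.-P.~Rosay and W.~Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988).

\bibitem{Spi} C.~Spicer, \emph{Higher dimensional foliated Mori theory}, Compos. Math. \textbf{156} (2020); arXiv:1709.06850.

\bibitem{Ued} T.~Ueda, \emph{Critical orbits of holomorphic maps on projective spaces}, J. Geom. Anal. \textbf{8} (1998).

\bibitem{Uen} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem{Ver} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976).

\bibitem{Voi} J.~Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288, Springer, 2021.

\bibitem{Yos1} S.~Yoshikawa, \emph{Structure of Fano fibrations of varieties admitting an int-amplified endomorphism}, arXiv:2002.01257.

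\bibitem{Yos2} S.~Yoshikawa, \emph{Construction of log Calabi--Yau boundaries from int-amplified endomorphisms}, arXiv:2610.09437.

\end{thebibliography}

\end{document}
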